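\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Norm}{Norm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A short proof of the local criteria for asymptotic Fermat]{A short proof
of the local criteria\\ for the asymptotic Fermat's Last Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Freitas, Kraus and Siksek found three sets of local conditions under which
a totally real field of odd degree satisfies the asymptotic Fermat's Last
Theorem. Starting, as they do, from the $S$-unit criterion of Freitas and
Siksek, we obtain all three by one short argument. It needs no Galois closure,
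no traces and no preliminary theorem on the unit equation. When $3$ splits
completely, the congruence required by the criterion is read off from the norm
of the identity $(\lambda+1)(\mu+1)=\lambda\mu+2$, where $\lambda+\mu=1$.
\end{abstract}

\maketitle

\section{Introduction}
We say that a number field $F$ satisfies the
\textbf{asymptotic Fermat's Last Theorem} (asymptotic FLT) if there are only
finitely many primes $\ell$ for which $x^\ell+y^\ell+z^\ell=0$ can be solved
in non-zero elements of $F$. Extending their work \cite{FKS2} on Galois fields
of prime power degree, Freitas, Kraus and Siksek \cite[Theorems 1--3]{FKS}
proved asymptotic FLT for totally real fields under conditions involving only
the degree and the factorization of two rational primes. This note gives a
simpler proof of their three theorems, in the following form.

\begin{theorem}\label{thm:ram}
Asymptotic FLT holds for every totally real field $F$ of degree $n$ that has
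the following properties for some prime $p \ge 5$:
\begin{enumerate}[label=(\alph*)]
\item $n$ is coprime to $p-1$;
\item the prime $2$ is inert or totally ramified;
\item the prime $p$ is totally ramified.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:split}
Asymptotic FLT holds for every totally real field $F$ of odd degree $n$ that
has the following properties:
\begin{enumerate}[label=(\alph*)]
\item only one prime of $F$ lies above $2$;
\item $3 \nmid n$, or the prime $2$ is totally ramified;
\item the prime $3$ splits completely.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:ram} is \cite[Theorem 1]{FKS}. The cases of
Theorem~\ref{thm:split} in which $2$ is inert and totally ramified are,
respectively, Theorems 2 and 3 of \cite{FKS}. The intermediate ramification
indices are not treated there, and need no extra work here.

\medskip

The proof quotes one result, the same one that is the starting point of
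\cite{FKS}. Assume that $F$ has a single prime $\fq$ above $2$, and write
\[
2\OO_F=\fq^e, \qquad n=[F:\Q]=ef, \qquad S=\{\fq\},
\]
where $\OO_F$ is the ring of integers. The group $\OO_S^\times$ of $S$-units
consists of the elements of $F^\times$ whose ideal is a power of $\fq$, and
the $S$-unit equation is
\begin{equation}\label{eqn:sunit}
\lambda+\mu=1, \qquad \lambda,\ \mu \in \OO_S^\times.
\end{equation}
For such a field of odd degree, \cite[Theorem 3]{FS} reads as follows.

\begin{theorem}[Freitas and Siksek]\label{thm:FS}
Let $F$ be totally real of odd degree, with a single prime $\fq$ above $2$.
Assume that for each solution of \eqref{eqn:sunit} we have
\[
\max\{\lvert \ord_\fq(\lambda)\rvert,\ \lvert \ord_\fq(\mu)\rvert\} \le 4e,
\]
together with at least one of
\begin{enumerate}[label=(\Alph*)]
\item $f=1$;
\item $3 \nmid e$ and $\ord_\fq(\lambda\mu) \equiv e \pmod{3}$.
\end{enumerate}
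Then $F$ satisfies asymptotic FLT.
\end{theorem}

This general criterion rests on modularity and level lowering, and we do not
simplify it. It gives no information about the solutions of
\eqref{eqn:sunit}. Controlling those solutions by local hypotheses is the
problem solved in \cite{FKS}, and that part is proved in full below.

\medskip

The route taken in \cite{FKS} passes through seven lemmas and two theorems
saying that $1$ is not a sum of two units. One of these theorems is proved by
studying conjugates and characteristic polynomials in the Galois closure of
$F$; Sahoo \cite[Sections 2 and 3]{Sahoo} has recently followed a similar
course. The other is due to Triantafillou \cite{Tri}, whose preprint uses
$3$-adic power series. It is reproved in \cite[Section 4]{OS} and
\cite[Section 5]{FKS} by expanding two norms in terms of traces and examining
the possible signs. Another approach at $3$ is due to Freitas and Kraus
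\cite[Corollary 3.3]{FK}. Under conditions (a)--(c) of
Theorem~\ref{thm:split}, and in any degree, they exclude Fermat solutions of
large exponent whose three coordinates have equal valuation at $\fq$. Their
tools are $3$-adic Galois representations and class field theory.

Two changes make our proof shorter. First, the norm is treated as a
determinant, which removes the Galois closure. Second, when $3$ splits we do
not try to determine the valuations of $\lambda$ and $\mu$. We prove
condition (B) directly, by taking a single norm modulo $9$ in the identity
\begin{equation}\label{eqn:identity}
\lambda\mu=-2+(\lambda+1)(\mu+1), \qquad \text{valid when } \lambda+\mu=1.
\end{equation}
This removes Triantafillou's theorem and the trace computation, and it is the
reason why $e$ need not be $1$ or $n$.

The other ingredients come from earlier work. The normalization of a solution
is standard (compare \cite[Lemma 3.1]{FKS}). The observation that
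$\lambda \equiv \mu \equiv -1 \pmod{3}$ is Triantafillou's. The idea of
comparing the norm of a unit modulo $4$ and modulo an odd prime is due to
Freitas, Kraus and Siksek \cite[Lemma 4.1 and Section 6]{FKS}.

\medskip

Sections~\ref{sec:norm} and~\ref{sec:proof} contain the whole proof.
Sections~\ref{sec:unit} and~\ref{sec:general}, which are not needed for it,
recover the remaining theorems of \cite{FKS}.

\section{A lemma on norms}\label{sec:norm}
We write $\Norm$ for the norm from $F$ to $\Q$. The following facts are
standard; case (ii) is \cite[Lemma 2.2]{FKS}.

\begin{lemma}\label{lem:norm}
Let $F$ have degree $n$, and let $x \in \OO_F$ and $c \in \Z$.
\begin{enumerate}[label=(\roman*)]
\item If $x \equiv c \pmod{M\OO_F}$ for a positive integer $M$, then
$\Norm(x) \equiv c^n \pmod{M}$.
\item If $x \equiv c \pmod{\fp}$, where $p\OO_F=\fp^n$ for a prime $p$, then
$\Norm(x) \equiv c^n \pmod{p}$.
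\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Norm(x)=\det(cI+A)$, where $A$ is the matrix of multiplication by
$x-c$ in a $\Z$-basis of $\OO_F$. In case (i), $A$ is zero modulo $M$. In case
(ii), $A$ is nilpotent modulo $p$, because $(x-c)^n \in p\OO_F$.
\end{proof}

\section{Proof of Theorems~\ref{thm:ram} and~\ref{thm:split}}\label{sec:proof}
In the setting of Theorem~\ref{thm:split} put $p=3$. In both theorems $n$ is
odd and there is a single prime $\fq$ above $2$, so it suffices to check that
a solution $(\lambda,\mu)$ of \eqref{eqn:sunit} meets the conditions of
Theorem~\ref{thm:FS}.

The $S$-units $\lambda$, $\mu$, $-1$ have sum zero, so their valuations at
$\fq$ are $t$, $t$, $t+m$ in some order, with $m \ge 0$. One of these
valuations is $0$, whence
\[
\max\{\lvert \ord_\fq(\lambda)\rvert,\ \lvert \ord_\fq(\mu)\rvert\}=m,
\qquad \ord_\fq(\lambda\mu)=3t+m \equiv m \pmod{3}.
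\]
The conditions to be checked thus depend only on $m$, which is unchanged when
the triple is scaled or reordered. After dividing by the negative of an entry
of valuation $t$ and reordering, we may assume that
\[
\lambda\OO_F=\fq^m, \qquad \mu \in \OO_F^\times.
\]

\subsection*{The bound}
We claim that
\begin{equation}\label{eqn:minus}
\mu \equiv -1 \pmod{\fp} \qquad \text{for every prime $\fp$ above $p$.}
\end{equation}
The residue $c$ of $\mu$ in $\OO_F/\fp=\F_p$ is neither $0$ nor $1$, since
$\fp \nmid \lambda\mu$. For $p=3$ this leaves only $c=-1$. For $p \ge 5$,
Lemma~\ref{lem:norm}(ii) gives $c^n=\pm 1=(\pm 1)^n$. As $n$ is coprime to
$p-1$, the $n$-th power map on $\F_p$ is injective, so again $c=-1$.

By \eqref{eqn:minus} and Lemma~\ref{lem:norm} we have
$\Norm(\mu) \equiv (-1)^n=-1 \pmod{p}$, so the unit $\mu$ has norm $-1$.
Lemma~\ref{lem:norm}(i) with $M=4$ now shows that
$\mu \not\equiv 1 \pmod{4\OO_F}$. Thus $4 \nmid \lambda$, that is,
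\[
m<2e.
\]
If $2$ is totally ramified then (A) holds and we are done. Otherwise $e=1$ in
Theorem~\ref{thm:ram} and $3 \nmid ef$ in Theorem~\ref{thm:split}, so (B) will
follow from $m \equiv e \pmod{3}$.

\subsection*{The congruence}
For $p \ge 5$ we have $m<2e=2$. If $m=0$ then $\lambda$ is also a unit, and
\eqref{eqn:minus} applies to it as well. This gives
$1=\lambda+\mu \equiv -2 \pmod{\fp}$, which is false. Hence $m=1=e$.

For $p=3$, \eqref{eqn:minus} says that $3$ divides $\mu+1$, so it also divides
$\lambda+1=3-(\mu+1)$. By \eqref{eqn:identity},
$\lambda\mu \equiv -2 \pmod{9\OO_F}$. Since $\fq$ has norm $2^f$,
Lemma~\ref{lem:norm}(i) gives
\[
4^{fm}=\Norm(\lambda\mu)^2 \equiv 4^n=4^{fe} \pmod{9}.
\]
As $4$ has order $3$ modulo $9$ and $3 \nmid f$, we conclude that
$m \equiv e \pmod{3}$. Both theorems are proved. \qed

\section{The unit equation}\label{sec:unit}
The same computations give the two theorems on the unit equation used in
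\cite{FKS}. Case (i) below is \cite[Theorem 4]{FKS} and case (ii) is the main
theorem of \cite{Tri}.

\begin{theorem}\label{thm:unit}
In a number field $F$ of degree $n$, no two units have sum $1$ if either
\begin{enumerate}[label=(\roman*)]
\item some prime $p \ge 5$ with $\gcd(n,(p-1)/2)=1$ is totally ramified, or
\item $3$ splits completely and does not divide $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\lambda$, $\mu$ be units with sum $1$. Neither is congruent to $0$ or $1$
modulo any prime. In case (i), let $c \in \F_p$ be the residue of either one
at the prime above $p$. By Lemma~\ref{lem:norm}(ii) the order of $c^2$ divides
$n$. It also divides $(p-1)/2$, so $c^2=1$ and $c=-1$. Then $1=-2$ in $\F_p$,
a contradiction. In case (ii), $\lambda \equiv \mu \equiv -1 \pmod{3\OO_F}$.
Now \eqref{eqn:identity} and Lemma~\ref{lem:norm}(i) give
$4^n \equiv 1 \pmod{9}$, contrary to $3 \nmid n$.
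\end{proof}

\section{A conditional extension to other number fields}\label{sec:general}
Assume that a number field $F$, not necessarily totally real, satisfies
Conjectures 3.1 and 4.1 of \cite{SS}. These are forms of Serre's modularity
conjecture and of the Eichler--Shimura correspondence. \c{S}eng\"{u}n and
Siksek \cite[Theorem 1.1]{SS} prove asymptotic FLT for such an $F$ if $2$ is
totally ramified and every solution of \eqref{eqn:sunit} has
$\max\{\lvert \ord_\fq(\lambda)\rvert,\lvert \ord_\fq(\mu)\rvert\} \le 4e$.
Our proof that $m<2e$ makes no reference to the signature of $F$. Hence, when
$2$ is totally ramified, Theorems~\ref{thm:ram} and~\ref{thm:split} remain true
with the two conjectures in place of the hypothesis that $F$ is totally real.
These are Theorems 8 and 9 of \cite{FKS}.

\begin{thebibliography}{9}

\bibitem{FK}
N.~Freitas and A.~Kraus,
\emph{Asymptotic Fermat over almost all real quadratic fields},
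arXiv:2612.28053 (2026).

\bibitem{FKS2}
N.~Freitas, A.~Kraus and S.~Siksek,
\emph{On asymptotic Fermat over $\Z_p$-extensions of $\Q$},
Algebra Number Theory \textbf{14} (2020); arXiv:2003.04029.

\bibitem{FKS}
N.~Freitas, A.~Kraus and S.~Siksek,
\emph{Local criteria for the unit equation and the asymptotic Fermat's Last
Theorem}, arXiv:2012.12666 (2020).

\bibitem{FS}
N.~Freitas and S.~Siksek,
\emph{The asymptotic Fermat's Last Theorem for five-sixths of real quadratic
fields}, Compos. Math. \textbf{151} (2015), 1395--1415.

\bibitem{OS}
E.~Ozman and S.~Siksek,
\emph{$S$-unit equations and the asymptotic Fermat conjecture over number
fields}, arXiv:2003.11289 (2020).

\bibitem{Sahoo}
S.~Sahoo,
\emph{Generalized Fermat equation over cyclotomic $\Z_l$-extensions of totally
real fields}, arXiv:2605.20860 (2026).

\bibitem{SS}
M.~H.~\c{S}eng\"{u}n and S.~Siksek,
\emph{On the asymptotic Fermat's Last Theorem over number fields},
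Comment. Math. Helv. \textbf{93} (2018), 359--375.

\bibitem{Tri}
N.~Triantafillou,
\emph{There are no exceptional units in number fields of degree prime to $3$
where $3$ splits completely}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021),
371--376; preprint version arXiv:2003.02414.

\end{thebibliography}

\end{document}
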